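\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\LL}{L_{\lambda/\mu}}

\begin{document}

\title[Torsion freeness of Schur modules]
{A short proof of the criterion for torsion freeness of Schur modules}
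\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of rank $r$ and projective dimension at most one over a
commutative Noetherian ring, and let $\lambda/\mu$ be a skew shape with at most
$r$ nonempty columns. Allahverdi and Tchernev characterized the torsion
freeness of the Schur module $\LL M$ by the grades of the Fitting ideals of
$M$. We give a short proof of their theorem, in which both implications come
from one formula for the depth of $\LL M$. It needs neither the ideals of
minors of the differentials of the Schur complex nor the theory of rigid
functors.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian ring, and let $M$ be an $R$-module of rank
$r$ with $\pd_R M\le 1$. Criteria for torsion freeness were found by Lebelt
\cite{L1974} for the exterior powers of $M$, and by Tchernev \cite{T2007} for
its symmetric powers when $M$ is an ideal. Allahverdi and Tchernev
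\cite[Theorem~7.8]{AT2019} extended these to all Schur modules $\LL M$ for
which $\lambda$ and $\mu$ differ in at most $r$ columns. Their proof computes
the radicals of the ideals of maximal minors of all the differentials of a
Schur complex, and classifies the shapes for which the generic Schur complex is
acyclic. It then lengthens the Schur complex by a map built from the
Buchsbaum--Rim complex, and applies to the result the theory of rigid functors
of \cite{T2007}.

In this paper we prove the same criterion, Theorem~\ref{T:main}, without any of
these steps. Over a local ring, let $f$ be the minimal number of relations of
$M$, and let $c_1,c_2,\dots$ be the column lengths of $\lambda/\mu$. We show
that each side of the criterion implies
\[
\depth \LL M=\depth R-\sum_j\min(f,c_j),
\]
and the equivalence of the two sides is then immediate. Under the grade
conditions the formula follows from the acyclicity lemma. When $\LL M$ is
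torsion free, we add an indeterminate to each entry of a presentation matrix of
$M$. The formula holds for the new matrix, and it descends to $M$ because the
indeterminates form a regular sequence on the new Schur module. That can be
tested at the associated primes of $\LL M$, where all the modules involved are
free.

The use of the Schur complexes of Akin, Buchsbaum, and Weyman \cite{ABW1982},
and the idea of comparing a map with the generic one, are taken from
\cite{AT2019,T2007}. Drawing homological conclusions from torsion freeness goes
back to Auslander \cite{A1961}, and the test for regular sequences is known;
compare Eisenbud, Herrmann, and Vogel \cite{EHV1977}. Our contribution is the
observation that this test and the length of the Schur complex are enough. We
do not reprove the computation of radicals in \cite[Theorem~6.1]{AT2019}, and
no result of \cite{AT2019} or \cite{T2007} is used.

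Section~\ref{S:prelim} collects the commutative algebra that we need. In
Section~\ref{S:schur} we recall the basic properties of Schur complexes and
find their length. Section~\ref{S:acyclicity} establishes the depth formula
under the grade conditions and for the perturbed matrix. The criterion is
proved in Section~\ref{S:torsion}.

\section{Preliminaries}\label{S:prelim}

All rings are commutative and Noetherian. Modules are finitely generated,
except for the two graded modules in the proof of Lemma~\ref{L:regular}. An
$R$-module is \emph{torsion free} if every nonzerodivisor of $R$ is a
nonzerodivisor on it. A module $M$ has \emph{rank} $r$ if $M_\p\cong R_\p^r$
for all $\p\in\Ass R$. A complex is \emph{acyclic} if its homology vanishes in
positive degrees, and its \emph{length} is the largest degree in which it is
nonzero.

We use without further comment the Auslander--Buchsbaum formula and the
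equality $\grade I=\inf\{\depth R_\p\mid \p\supseteq I\}$; see
\cite[1.3.3 and 1.2.10]{BH1993}. A prime $\p$ contains the Fitting ideal
$\Fitt_n(M)$ if and only if $M_\p$ needs more than $n$ generators
\cite[Proposition~20.6]{E1995}.

For a map $\phi\colon R^f\to R^{f+r}$ and a prime $\p$ with residue field
$\kappa(\p)$, we set
\[
e_\phi(\p)=f-\rank\bigl(\phi\otimes\kappa(\p)\bigr).
\]
By row and column operations, $\phi_\p$ is the direct sum of an isomorphism and
a map $R_\p^{e}\to R_\p^{e+r}$ with entries in $\p R_\p$, where $e=e_\phi(\p)$.
Thus $(\Coker\phi)_\p$ is minimally generated by $r+e$ elements, and it is free
if $e=0$.

We recall the acyclicity lemma of Peskine and Szpiro
\cite[Lemme~I.1.8]{PS1973}, in the case of free modules.

\begin{theorem}[Acyclicity Lemma]\label{T:PS}
Let $R$ be a local ring, and let $\mathbb F$ be a complex
$0\to F_s\to\dots\to F_0\to 0$ of free $R$-modules with $s\le\depth R$. If
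$\HH_i\mathbb F$ has finite length for every $i>0$, then $\mathbb F$ is
acyclic.
\end{theorem}

The next lemma, for which compare \cite{EHV1977}, takes the place of rigidity.

\begin{lemma}\label{L:regular}
Let $S$ be a local ring, let $J$ be the ideal generated by an $S$-regular
sequence $z_1,\dots,z_n$, and let $N\ne0$ be an $S$-module. If $N_P$ is free
for every $P\in\Ass_S(N/JN)$, then $z_1,\dots,z_n$ is $N$-regular.
\end{lemma}

\begin{proof}
A sequence in the maximal ideal of a local ring is regular on a nonzero module
$N$ if and only if the canonical surjection
\[
\theta\colon (N/JN)[t_1,\dots,t_n]\lra\bigoplus_{i\ge0}J^iN/J^{i+1}N,
\qquad t_j\longmapsto z_j,
\]
is injective \cite[Theorems~16.2 and~16.3]{M1986}. Suppose that the kernel of
$\theta$ is nonzero, and let $P$ be one of its associated primes over $S$. The
source of $\theta$ is a direct sum of copies of $N/JN$, so $P\in\Ass_S(N/JN)$.
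Then $P\supseteq J$ and $N_P$ is nonzero and free, so the sequence is
$N_P$-regular. Hence $\theta_P$ is injective, contrary to the choice of $P$.
\end{proof}

\section{Schur Complexes}\label{S:schur}

Fix partitions $\mu\subsetneq\lambda$, with conjugates $\tilde\mu$ and
$\tilde\lambda$. The skew shape $\lambda/\mu$ has a box in row $i$ and column
$j$ when $\mu_i<j\le\lambda_i$, so its $j$th column has
$c_j=\tilde\lambda_j-\tilde\mu_j$ boxes. We write $\LL M$ for the Schur module
of $M$, as defined in \cite{ABW1982}. A single row gives an exterior power, and
a single column gives a symmetric power.

\begin{definition}
(a) For $i\ge1$, let $l_i$ be the number of columns of $\lambda/\mu$ with at
least $i$ boxes. For $k\ge0$, set
\[
s(k)=\sum_{i=1}^k l_i=\sum_j\min(k,c_j).
\]

(b) The \emph{threshold number} $T_{\lambda/\mu}(f,g)$ of \cite{AT2019} is the
largest integer $t$ with the following property: once the lowest $\max(f-t,0)$
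boxes of each column are deleted (the whole column, if it is shorter), no row
has more than $\max(g-t,0)$ boxes left.
\end{definition}

\begin{remark}\label{R:shape}
The function $s$ is nondecreasing, and $s(0)=0$. To say that $\lambda$ and
$\mu$ differ in at most $r$ columns is to say that $l_1\le r$. In that case
$s(k)\le kr$, and no row has more than $r$ boxes. In particular
$T_{\lambda/\mu}(0,r)\ge0$.
\end{remark}

Here is all that we quote about Schur complexes. These are the foundational
properties established in \cite[Sections~V.1 and~V.2]{ABW1982}.

\begin{theorem}[Akin--Buchsbaum--Weyman]\label{T:ABW}
To a map $\phi\colon R^f\to R^g$ is functorially associated a finite complex
$\LL\phi$ of free $R$-modules with the following properties.
\begin{enumerate}
\item[(a)] It commutes with base change, and its differential is zero when
$\phi=0$.
\item[(b)] $\HH_0(\LL\phi)=\LL(\Coker\phi)$.
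\item[(c)] If $\phi=\phi_1\oplus\phi_2$ and $\phi_1$ is an isomorphism, then
$\LL\phi$ is homotopy equivalent to $\LL\phi_2$.
\item[(d)] Call a filling of $\lambda/\mu$ by letters
$y_1<\dots<y_g<x_1<\dots<x_f$ \emph{standard} if its rows and columns are
nondecreasing, no $y_i$ is repeated in a row, and no $x_i$ is repeated in a
column. Then $(\LL\phi)_n$ has a basis indexed by the standard fillings in
which exactly $n$ boxes contain an $x$.
\end{enumerate}
\end{theorem}

By (a) and (b), Schur modules commute with base change. By (b) and (d) with
$f=0$, a Schur module of a free module is free. The length of $\LL\phi$, which
is also recorded in \cite[Corollary~5.5]{AT2019}, can be read off from (d).

\begin{lemma}\label{L:length}
Let $\phi\colon R^f\to R^g$ be a map over a nonzero ring. If no row of
$\lambda/\mu$ has more than $g$ boxes, then $\LL\phi$ is nonzero and has length
$s(f)$.
\end{lemma}

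\begin{proof}
In a standard filling, at most $\min(f,c_j)$ boxes of column $j$ contain an
$x$, so the length is at most $s(f)$. To attain this bound, let
$b=\tilde\lambda_j-i$ be the number of boxes below the box $(i,j)$. Put
$x_{f-b}$ in this box if $b<f$, and put $y_{j-\mu_i}$ in it otherwise; note
that $1\le j-\mu_i\le g$. The number $b$ decreases strictly down a column and
weakly along a row, while $j-\mu_i$ increases weakly down a column and strictly
along a row. So the filling is standard, and exactly $s(f)$ of its boxes
contain an $x$.
\end{proof}

\section{Acyclicity of Schur complexes}\label{S:acyclicity}

In this section $l_1\le r$, the ring $(R,\m)$ is local, and
$\phi\colon R^f\to R^{f+r}$ is a map with entries in $\m$ and cokernel $M$.

\begin{proposition}\label{P:depth}
Suppose that $\depth R_\p\ge s\bigl(e_\phi(\p)\bigr)$ for every prime $\p$ of
$R$. Then $\LL\phi$ is a minimal free resolution of $\LL M\ne0$, and
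\[
\depth\LL M=\depth R-s(f).
\]
\end{proposition}

\begin{proof}
Suppose that $\LL\phi$ is not acyclic. Choose $\p$ minimal in the support of
$\bigoplus_{i>0}\HH_i(\LL\phi)$, and let $e=e_\phi(\p)$. By
Theorem~\ref{T:ABW}(a,c), the complex $(\LL\phi)_\p$ is homotopy equivalent to
$\LL\psi$ for some map $\psi\colon R_\p^e\to R_\p^{e+r}$. The homology of
$\LL\psi$ in positive degrees is then nonzero and of finite length. But by
Remark~\ref{R:shape} and Lemma~\ref{L:length} this complex has length
$s(e)\le\depth R_\p$, which contradicts Theorem~\ref{T:PS}.

Hence $\LL\phi$ resolves $\LL M$. It is minimal by Theorem~\ref{T:ABW}(a),
since $\phi$ is zero modulo $\m$, and it is nonzero of length $s(f)$ by
Lemma~\ref{L:length}. The Auslander--Buchsbaum formula completes the proof.
\end{proof}

The hypothesis of Proposition~\ref{P:depth} always holds after a generic
perturbation of $\phi$. This is a form of generic acyclicity; compare
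\cite[Theorem~V.1.17]{ABW1982} and \cite[Theorem~6.4]{AT2019}.

\begin{proposition}\label{P:generic}
Let $X$ be an $(f+r)\times f$ matrix of indeterminates, let
$S=R[X]_{(\m,X)}$, and let $\Phi=\phi+X\colon S^f\to S^{f+r}$. Then
$N=\LL(\Coker\Phi)$ is nonzero, and
\[
\depth_S N=\depth S-s(f).
\]
\end{proposition}

\begin{proof}
The entries of $\Phi$ lie in the maximal ideal of $S$. By
Proposition~\ref{P:depth}, it is enough to show that $\depth S_P\ge s(k)$ for
every prime $P$ of $S$, where $k=e_\Phi(P)$. After permuting rows and columns
we may write
\[
\Phi=\begin{pmatrix}A&B\\ C&D\end{pmatrix},
\]
where $A$ is square of size $f-k$, possibly empty, and $\det A\notin P$. As
$\Phi$ has rank $f-k$ over $\kappa(P)$, the $k(k+r)$ entries of $D-CA^{-1}B$
lie in $PS_P$. Now $S_P$ is a localization of the polynomial ring in the
entries of $D$ over $R'=R[A,B,C][1/\det A]$. The entries of $D-CA^{-1}B$ differ
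from these variables by elements of $R'$, so they too are a system of variables
over $R'$. They therefore form an $S_P$-regular sequence, and
Remark~\ref{R:shape} gives
\[
\depth S_P\ge k(k+r)\ge kr\ge s(k).\qedhere
\]
\end{proof}

\section{Torsion freeness of Schur modules}\label{S:torsion}

We first show, over a local ring, that the depth formula also follows from a
condition on the associated primes of the Schur module.

\begin{theorem}\label{T:local}
Let $l_1\le r$, let $(R,\m)$ be a local ring, and let $M$ be the cokernel of a
map $\phi\colon R^f\to R^{f+r}$ with entries in $\m$. If $e_\phi(\p)=0$ for
every $\p\in\Ass\LL M$, then
\[
\depth\LL M=\depth R-s(f).
\]
\end{theorem}

\begin{proof}
Take $S$, $\Phi$, and $N$ as in Proposition~\ref{P:generic}, and let $J$ be the
ideal of $S$ generated by the $n=f(f+r)$ entries of $X$. These entries form an
$S$-regular sequence. We have $S/J=R$, and $\Phi$ reduces to $\phi$ modulo $J$,
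so $N/JN=\LL M$.

Let $P\in\Ass_S(N/JN)$. Then $P\supseteq J$ and $P/J\in\Ass_R\LL M$, so
$e_\Phi(P)=e_\phi(P/J)=0$. Hence $(\Coker\Phi)_P$ is free, and so is its Schur
module $N_P$. By Lemma~\ref{L:regular}, the entries of $X$ form an $N$-regular
sequence. Proposition~\ref{P:generic} now yields
\[
\depth\LL M=\depth_S N-n=\depth S-n-s(f)=\depth R-s(f).\qedhere
\]
\end{proof}

We can now prove the criterion of Allahverdi and Tchernev.

\begin{theorem}[{\cite[Theorem~7.8]{AT2019}}]\label{T:main}
Let $R$ be a commutative Noetherian ring, and let $M$ be a finitely generated
$R$-module of rank $r$ with $\pd_R M\le1$. Suppose that the partitions
$\mu\subsetneq\lambda$ differ in at most $r$ columns, and set
$T=T_{\lambda/\mu}(0,r)$. The following are equivalent:
\begin{enumerate}
\item $\LL M$ is torsion free;
\item $\grade\Fitt_{r+k-1}(M)\ge 1+\sum_{i\le k}l_i$ \ for all \
$k\ge\max(1,-T)$.
\end{enumerate}
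\end{theorem}

\begin{proof}
For each prime $\p$, the minimal free resolution of $M_\p$ has the form
\[
0\lra R_\p^{e(\p)}\overset{\phi}\lra R_\p^{e(\p)+r}\lra M_\p\lra0,
\]
and $e(\p)=0$ if and only if $M_\p$ is free. Counting generators shows that
$e_\phi(\q R_\p)=e(\q)$ for every prime $\q\subseteq\p$. We restate the two
conditions as follows:
\begin{enumerate}
\item[($1'$)] $e(\p)=0$ for every $\p\in\Ass\LL M$;
\item[($2'$)] $\depth R_\p>s\bigl(e(\p)\bigr)$ for every prime $\p$ with
$e(\p)\ge1$.
\end{enumerate}

If (1) holds, then each $\p\in\Ass\LL M$ consists of zerodivisors of $R$, so it
lies in an associated prime of $R$. Since $M$ has rank, $M_\p$ is free, which
gives ($1'$). If ($1'$) holds, then for each $\p\in\Ass\LL M$ the module
$(\LL M)_\p$ is nonzero and free of depth zero. Thus $\p\in\Ass R$, which gives
(1).

By Remark~\ref{R:shape} we have $\max(1,-T)=1$. A prime $\p$ contains
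$\Fitt_{r+k-1}(M)$ if and only if $e(\p)\ge k$. So (2) says that
$\depth R_\p>s(k)$ whenever $e(\p)\ge k\ge1$. Since $s$ is nondecreasing, this
is ($2'$).

It remains to compare ($1'$) and ($2'$). If ($1'$) holds, then
Theorem~\ref{T:local} applies over every $R_\p$. If ($2'$) holds, then
Proposition~\ref{P:depth} does, since $s(0)=0$. In either case,
\[
\depth(\LL M)_\p=\depth R_\p-s\bigl(e(\p)\bigr)
\qquad\text{for every prime $\p$.}
\]
Condition ($1'$) says that the left side is positive whenever $e(\p)\ge1$, and
condition ($2'$) says the same of the right side. Hence each implies the other.
\end{proof}

\begin{example}
For a single row of $n\le r$ boxes we have $s(k)=n$ for all $k\ge1$. Since the
Fitting ideals increase, $\wedge^nM$ is torsion free if and only if
$\grade\Fitt_r(M)\ge n+1$. For a single column of $n$ boxes we have
$s(k)=\min(k,n)$. So, when $r\ge1$, the symmetric power $S_nM$ is torsion free
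if and only if $\grade\Fitt_{r+k-1}(M)\ge k+1$ for $1\le k\le n$.
\end{example}

\end{document}
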